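\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem*{rmk}{Remark}

\newcommand{\cf}{\emph{cf.} }
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Vol}{Vol}

\title{Optimal fibre diameter bounds for collapsing Calabi-Yau fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the size of the largest fibres when Calabi-Yau metrics collapse along a holomorphic fibration over a smooth polarised base of any dimension, with no condition on the singular fibres. Rescale the fibres to unit volume. Near any point of the base, the largest fibre diameter is then either of order one or of order $|\log t|^{1/2}$. The first case occurs exactly when the Ricci-flat metrics on the nearby smooth fibres have bounded diameter, and the total space is then locally non-collapsed. For equidimensional fibrations we also find the necessary and sufficient condition for a uniform lower bound on the metric.
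\end{abstract}

\section{Introduction}

This paper concerns the geometry of collapsing Ricci-flat K\"ahler metrics near the singular fibres of a fibration. Let $(X,\omega_X)$ be a compact K\"ahler $n$-fold with a nowhere vanishing holomorphic $n$-form $\Omega$. Let $f:X\to Y$ be a holomorphic surjection with connected fibres $X_y$ onto a K\"ahler manifold $(Y,\omega_Y)$ of dimension $0<m<n$, and let $S\subset Y$ be its set of critical values. We assume throughout that $[\omega_Y]$ is a positive multiple of an integral class. Put $k=n-m$ and $\omega_0=f^*\omega_Y$, and normalise $\int_Y\omega_Y^m=\int_{X_y}\omega_X^k=1$. For $0<t\le\frac12$, let $\tilde\omega_t$ be the Calabi-Yau metric cohomologous to $\omega_t=\omega_0+t\omega_X$.

Each smooth fibre has its own Calabi-Yau metric $\omega_{SF,y}\in[\omega_X|_{X_y}]$, and we write
\[
D(y)=\diam(X_y,\omega_{SF,y}),\qquad y\in Y\setminus S .
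\]
Away from $S$ the picture is due to Tosatti and his collaborators.

\begin{thm}[\cite{To2,TWY,TZ}]\label{review}
Over compact subsets of $Y\setminus S$ the metrics $\tilde\omega_t$ and $\omega_t$ are uniformly equivalent, and $t^{-1}\tilde\omega_t|_{X_y}\to\omega_{SF,y}$ smoothly as $t\to0$.
\end{thm}

Y.~Li \cite{Li1} studied estimates which persist up to the singular fibres. Under the volume condition
\begin{equation}\label{volcond}
f_*(i^{n^2}\Omega\wedge\overline\Omega)\le C\omega_Y^m
\end{equation}
he proved $\tilde\omega_t\ge c\,\omega_t$. He also showed that the analysis near a singular fibre hinges on the uniform fibre diameter bound
\begin{equation}\label{ufdb}
\diam_t(X_y)\le C .
\end{equation}
Here, as in \cite{Li2}, $\diam_t(X_y)$ is the diameter of $X_y$ as a subset of the metric space $(X,t^{-1}\tilde\omega_t)$. In \cite{Li1} the bound is obtained for Lefschetz fibred 3-folds, conditionally on a H\"older estimate. In \cite{Li2} it is proved when $X$ is projective, $m=1$ and all fibres have canonical singularities. In that setting Guo, Phong, Song and Sturm \cite[Theorem 11.1]{GPSS} also bound the intrinsic diameter of the smooth fibres; see also \cite{GT}. For bases of higher dimension, the Gromov-Hausdorff limit of $(X,\tilde\omega_t)$ is identified in \cite{STZ,Sz}, but these results do not reach the scale $t^{1/2}$ of the fibres.

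Our main result finds the order of the largest fibre diameter for every $m$. The singular fibres are arbitrary: they may be reducible, non-reduced, or of dimension greater than $k$.

\begin{thm}[\cf section \ref{sharpness}]\label{dichotomy}
Let $y_0\in Y$.
\begin{itemize}
\item If $D$ is bounded near $y_0$, then for every sufficiently small neighbourhood $V$ of $y_0$,
\[
C^{-1}\le\sup_{y\in V}\diam_t(X_y)\le C .
\]
\item Otherwise, for every neighbourhood $V$ of $y_0$,
\[
C^{-1}|\log t|^{1/2}\le\sup_{y\in V}\diam_t(X_y)\le C|\log t|^{1/2}.
\]
\end{itemize}
The constants are independent of $t$. In particular, \eqref{ufdb} holds if and only if $D$ is bounded.
\end{thm}

The upper bounds come from a single estimate, which also gives the volume growth.

\begin{thm}[\cf section \ref{diameter}]\label{main}
There are constants $C,N$ with the following property. For $y\in Y$ put
\[
D_t(y)=\min\Big\{|\log t|^{1/2},\ \sup\big\{D(y'):\ y'\notin S,\ d_{\omega_Y}(y,y')<t^{1/2}|\log t|^N\big\}\Big\}.
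\]
Then $\diam_t(X_y)\le CD_t(y)$. Moreover, in the metric $t^{-1}\tilde\omega_t$,
\[
C^{-1}R^{2m}\le\Vol B(x,R)\le CR^{2m}\qquad\text{for } x\in X_y,\quad D_t(y)\le R\le t^{-1/2}.
\]
\end{thm}

Thus, wherever $D$ is locally bounded, all pointed Gromov-Hausdorff limits of $(X,t^{-1}\tilde\omega_t)$ are non-collapsed and have volume growth of order exactly $2m$. The same method gives the optimal hypothesis for Li's lower bound.

\begin{thm}[\cf section \ref{lowerbound}]\label{lower}
Suppose that all fibres have dimension $k$. Then $\tilde\omega_t\ge c\,\omega_t$ holds with a uniform $c>0$ if and only if
\begin{equation}\label{newcond}
\omega_X^k|_{X_y}\le C\,\omega_{SF,y}^k\qquad\text{for all } y\in Y\setminus S .
\end{equation}
\end{thm}

\begin{eg}
Condition \eqref{volcond} implies \eqref{newcond} and equidimensionality, and \eqref{newcond} implies that $D$ is bounded (section \ref{lowerbound}). Both new conditions are strictly weaker than \eqref{volcond}. For \eqref{newcond}, take $(Z\times T)/\mathbb Z_2\to T/\pm$, where $Z$ is a K3 surface with an Enriques involution and $T$ is an elliptic curve. For bounded $D$ with any $m$, take the Lagrangian fibration $Z^{[m]}\to\mathbb P^m$, where $Z\to\mathbb P^1$ is an isotrivial elliptic Kummer surface. In both examples, multiple components of fibres make \eqref{volcond} fail. An elliptic K3 surface with nodal fibres falls under the second case of Theorem \ref{dichotomy}, in agreement with Gross and Wilson \cite{GW}.
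\end{eg}

Without \eqref{volcond}, the limiting metric on $Y$ is singular and has no explicit model at small scales. We compare it with $\tilde\omega_t$ indirectly. The difference between the potential of $\tilde\omega_t$ and that of the semiflat ansatz is almost superharmonic on $X$, while its fibre average is almost subharmonic on $Y$. As long as balls in $X$ and $Y$ are comparable, the two weak Harnack inequalities make its oscillation decay, as in De Giorgi-Moser theory. Small oscillation in turn makes the balls comparable at the next scale, with no loss in the constants. The main external inputs are the positivity result of Braun, Choi and Schumacher \cite{BCS} on the fibres, and two theorems of Liu and Sz\'ekelyhidi \cite{LS} on the base.

\begin{rmk}
We do not assume that $X$ is projective. The assumption on $[\omega_Y]$ is automatic if $b_2(Y)=1$. It is used only in Lemmas \ref{bmo} and \ref{separation}. Both are immediate under \eqref{volcond}, so in that case the theorems hold for any $[\omega_Y]$.
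\end{rmk}

\begin{rmk}
Two questions remain open. We do not estimate intrinsic diameters. Also, in the second case of Theorem \ref{dichotomy} we do not find the order of each individual fibre. We expect it to be an average of $D$ rather than the supremum in $D_t(y)$.
\end{rmk}

\section{The Calabi-Yau metrics on the fibres}

\subsection{Background}\label{background}

Constants $C,c>0$ are independent of $t$ and of the points involved, and we may assume that $t$ is small. Pullbacks by $f$ are usually left implicit. Write $dd^c=i\partial\bar\partial$ and
\[
\omega=\tilde\omega_t=\omega_t+dd^c\phi,\qquad\sup\phi=0 .
\]
The following bounds hold for every fibration (see \cite{To1,To2}):
\begin{equation}\label{apriori}
|\phi|\le C,\qquad\Tr_\omega\omega_0\le C,\qquad\diam(X,\omega)\le C .
\end{equation}
Let $\mu$ be the probability measure proportional to $i^{n^2}\Omega\wedge\overline\Omega$, so that $\omega^n=(\binom nk+O(t))t^k\mu$. Put
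\[
\nu=f_*\mu=e^{-\chi}\omega_Y^m,\qquad\mu_y=\omega_{SF,y}^k .
\]
Then $\mu=\mu_y\wedge\nu$. Since $\omega_X^k\wedge\omega_0^m\le C\mu$, we have
\begin{equation}\label{fibrevol}
\omega_X^k|_{X_y}\le Ce^{-\chi}\mu_y ,
\end{equation}
and so $\chi\le C$. On $Y\setminus S$ the form $\omega_{WP}=\Ric(\omega_Y)+dd^c\chi$ is the semipositive Weil-Petersson form. Hence $\chi$ is quasi-plurisubharmonic (quasi-psh) on $Y$. Also $e^{-\chi}\in L^p$ for some $p>1$ \cite{ST}.

We fix two more quasi-psh functions on $Y$, both smooth off $S$. The first, $\sigma\le-1$, has analytic singularities along $S$. The second, $b_0\le0$, satisfies $f_*\omega_X^{k+1}=\gamma+dd^cb_0$ with $\gamma$ smooth. By Skoda's theorem and H\"older's inequality,
\begin{equation}\label{expint}
\int_Y e^{c(|\chi|+|\sigma|+|b_0|)}d\nu\le C .
\end{equation}
If $\dim X_y=k$, then $b_0$ is bounded near $y$. Indeed, by Varouchas \cite[Theorem 2]{Va}, $\omega_X^{k+1}$ is $dd^c$ of a smooth form near any compact $k$-dimensional analytic set, and the fibre integrals of that form are bounded.

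Define a smooth function $\rho$ over $Y\setminus S$ by
\begin{equation}\label{rho}
(\omega_X+dd^c\rho)|_{X_y}=\omega_{SF,y},\qquad\sum_{j=0}^k\int_{X_y}\rho\;\omega_X^j\wedge\omega_{SF,y}^{k-j}=-b_0(y),
\end{equation}
and put $\omega_{SF}=\omega_X+dd^c\rho$. Then $f_*\omega_{SF}^{k+1}=\gamma$. The function $\rho^*=\rho+b_0/(k+1)$ satisfies $|\rho^*|\le\osc_{X_y}\rho$ on $X_y$.

The fibres are Ricci-flat, so their first eigenvalue is at least $cD^{-2}$, and their mean zero Green's function is at least $-CD^2$. In particular
\begin{equation}\label{green}
\sup_{X_y}v-\int v\,d\mu_y\le CD(y)^2\,\sup_{X_y}(-\Delta v),\qquad
\int\Big|v-\int v\,d\mu_y\Big|d\mu_y\le CD(y)^2\int|\Delta v|\,d\mu_y .
\end{equation}
For $\xi\in T_y^{1,0}Y$ let $\tilde\xi$ be the lift which is $\omega_{SF}$-orthogonal to the fibre, and put $A_\xi=\bar\partial\tilde\xi|_{X_y}$. On $X_y$ we have the identity \cite{BCS}
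\begin{equation}\label{schumacher}
\Delta|\tilde\xi|^2_{\omega_{SF}}=|\xi|^2_{\omega_{WP}}-|A_\xi|^2 ,
\end{equation}
where $|\tilde\xi|^2_{\omega_{SF}}$ need not be positive. Its mean is given by $\gamma/(k+1)$. So, as observed in \cite{BCS}, the Green's function bound yields
\begin{equation}\label{positivity}
\omega_{SF}+C(D^2\omega_{WP}+\omega_0)\ge0 .
\end{equation}

We use the standard tools on balls of bounded radius with Ricci curvature bounded below: volume doubling, the Poincar\'e and segment inequalities, and cutoff functions with Laplacian $O(r^{-2})$ \cite{CC,SC}. None of them needs a volume lower bound. In real dimension at most $2n$, if $\Delta v\ge-\mathfrak e$ on $B_r$ and $\|\mathfrak e\|=(\fint_{B_r}|\mathfrak e|^{2n})^{1/2n}$, Moser iteration gives
\begin{align}
\sup_{B_{r/2}}v&\le C\fint_{B_r}v_++Cr^2\|\mathfrak e\|,\label{meanvalue}\\
\fint_{B_{3r/4}}\big(\sup_{B_r}v-v\big)&\le C\big(\sup_{B_r}v-\sup_{B_{r/8}}v+r^2\|\mathfrak e\|\big).\label{harnack}
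\end{align}

\subsection{A logarithmic bound}

For projective families over a disc, the next lemma is due to Li \cite{Li3} and Li and Tosatti \cite{LT}. The proof below needs no semistable model.

\begin{lem}\label{logbound}
For $y\notin S$ we have $\osc_{X_y}\rho+D(y)^2\le C_1|\sigma(y)|$.
\end{lem}

\begin{proof}
By the Nullstellensatz, $|\Lambda^mdf|\ge e^{C\sigma(y)}$ on $X_y$. Take $\varepsilon=e^{C'\sigma(y)}$ with $C'$ large. By the implicit function theorem, each $p\in X_y$ is the centre of a piece $\mathbb B_p\subset X_y$ which is a graph of small slope over a ball of radius $4\varepsilon$, with $X_y\cap B(p,\varepsilon)\subset\frac12\mathbb B_p$. Also $\mu_y\le\varepsilon^{-C}\omega_X^k$. Cutting off a small multiple of $\log(|\cdot-p|^2+\varepsilon^2)$ in a chart of $X$ of fixed size gives a function $g_p$ with
\[
|g_p|\le C|\sigma(y)|,\qquad\omega_p:=\omega_X+dd^cg_p\ge0,\qquad\omega_p\asymp\varepsilon^{-2}\omega_X\ \text{ on }\mathbb B_p .
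\]

Let $v$ be a smooth $\omega_X$-psh function on $X_y$, and let $T=\omega_X^j\wedge\omega_p^{k-1-j}$ for some $j$. For an interval $I$, integrating a truncation of $v$ against $dd^cv\wedge T$ gives
\begin{equation}\label{energy}
\int_{\{v\in I\}}dv\wedge d^cv\wedge T\le|I| .
\end{equation}
Let $m_p$ be a median of $v$ on $\mathbb B_p$. Take $T=\omega_p^{k-1}$ and apply the Sobolev-Poincar\'e inequality to the truncations of $v-m_p$. We find that $\{|v-m_p|>s\}$ has relative measure at most $Cs^{-1-c}$ in $\mathbb B_p$. Hence $\fint_{\mathbb B_p}|v-m_p|\le C$. By plurisubharmonicity and Skoda's theorem,
\begin{equation}\label{localskoda}
\sup_{\frac12\mathbb B_p}v\le m_p+C,\qquad\fint_{\frac12\mathbb B_p}e^{c(m_p-v)}\le C .
\end{equation}
Also $|m_p-m_{p'}|\le C$ when $p,p'$ are $\varepsilon$-close.

Let $0\le\Phi\le1$ be a cutoff equal to $1$ within distance $M$ of $m_p$ and to $0$ beyond distance $2M$, with $|\Phi'|\le C/M$ and $|\Phi''|\le C/M^2$. By \eqref{energy}, the measure $dd^c\Phi(v)\wedge T$ has total variation at most $C/M$. Integration by parts gives
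\[
\Big|\int_{X_y}\Phi(v)(\omega_p^k-\omega_X^k)\Big|\le C|\sigma(y)|/M .
\]
Take $M$ to be a large multiple of $|\sigma(y)|$. Since $\int\Phi(v)\omega_p^k\ge c$, the set $\{|v-m_p|\le2M\}$ has $\omega_X^k$-measure at least $c/2$. So there are only boundedly many $5M$-separated values among the $m_p$. As $X_y$ is connected, all the $m_p$ lie in one interval of length $CM$. Summing \eqref{localskoda} over a cover gives $\int e^{c(\sup v-v)}d\mu_y\le e^{C|\sigma(y)|}$, and by Jensen's inequality
\[
\int e^{c(\sup v-v)/|\sigma(y)|}d\mu_y\le C .
\]

In Ko\l odziej's $L^\infty$ estimate, the bound depends only on the dimension and on the two constants in such a Skoda inequality for the normalised Monge-Amp\`ere measure \cite[Theorem 3.1]{Li3}. Apply it with background $\omega_X/|\sigma(y)|$. Every solution of $(\omega_X+dd^cv)^k=h\mu_y$ with $h\le2^k$ then has oscillation at most $C|\sigma(y)|$. The case $h=1$ bounds $\osc\rho$.

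Finally, along a minimal geodesic of length $D$ we can find a ball $B=B(p,cD)$ with $\mu_y(2B)\le2^{-k-1}$. Choose a smooth probability density $0<h\le2^k$ equal to $2^k$ on $B$, and solve $(\omega_{SF,y}+dd^cv)^k=h\mu_y$. Then $\osc v\le C|\sigma(y)|$, and $\Delta v\ge k$ on $B$ by the AM-GM inequality. By Laplacian comparison, $v-c\,d(p,\cdot)^2$ is subharmonic on $B$. Hence $cD^2\le\osc v$.
\end{proof}

\subsection{Degeneration along a disc}

By a \emph{disc} we mean a holomorphic map $\iota$ from a neighbourhood $\mathbb D$ of $0\in\mathbb C$ to $Y$, with $\iota(z)\notin S$ for $z\ne0$. In the next lemma $z$ is small and the constants depend on $\iota$. The volume asymptotics are standard \cite{BJ}, and the diameter bound is in \cite{LT} for projective families.

\begin{lem}\label{disc}
For every disc there are $\kappa\in\mathbb Q$ and an integer $\beta\ge0$ with
\[
e^{-\chi(\iota(z))}\asymp|z|^{2\kappa}\,\big|\log|z|\big|^{\beta}.
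\]
Suppose $\beta\ge1$. Then for each $z\neq0$ there are smooth $\omega_X$-psh functions $v_1,v_2$ on $X$ with $|v_i|\le C|\log|z||$ and $|\nabla v_i|_{\omega_X}\le|z|^{-C}$, and two subsets of $X_{\iota(z)}$ of $\mu_{\iota(z)}$-measure at least $c$, such that the values of $v_1-v_2$ on the two subsets are separated by $c|\log|z||$. Consequently $D(\iota(z))^2\ge c|\log|z||$.
\end{lem}

\begin{proof}
Blow up $X\times\mathbb D$ along smooth centres over $z=0$ to obtain a manifold $\mathcal W$ in which the closure $\mathcal X$ of $\{f(x)=\iota(z),\ z\ne0\}$ is smooth, with simple normal crossing central fibre $\sum e_iZ_i$. The fibrewise holomorphic volume forms $\Omega/dy_1\wedge\dots\wedge dy_m$ are meromorphic on $\mathcal X$. In coordinates with $z=\prod z_i^{e_i}$, the associated measure is comparable to $\prod|z_i|^{2a_i}$ times the logarithmic Haar measure on the fibre, for certain integers $a_i$. Integration gives the first claim. Here $\kappa=\min a_i/e_i$, and $\beta+1$ is the largest number of minimising components with a common point.

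Let $Z_0,\dots,Z_\beta$ be such components. Near a general point of their intersection, $\mu_{\iota(z)}$ is comparable to a probability measure for which the ratios $e_i\log|z_i|/\log|z|$ are uniformly distributed on the standard $\beta$-simplex. There is a K\"ahler form on $\mathcal W$ which equals $\omega_X+dd^c(|z|^2+v_2)$ off $\{z=0\}$, where $v_2$ has logarithmic poles along the exceptional divisors. Let $v_1-v_2$ be a small multiple of a quasi-psh function on $\mathcal W$ with logarithmic poles along $Z_0$, and restrict both functions to $X\times\{z\}$. Their singularities lie over $z=0$, so \L ojasiewicz's inequality gives the stated bounds. If $\beta\geq1$, the distribution of $\log|z_0|$ gives the two subsets. The last claim follows from \eqref{green}, since $\int|\Delta v_i|\,d\mu_y\le2k$.
\end{proof}

\subsection{Reference forms}

By \eqref{expint} we can fix $N_0$ so that $E_0=\{|\sigma|>N_0|\log t|\}$ has $\nu(E_0)\le t^{3n}$. Let $V\subset Y$ be open and $1\le L\le|\log t|$. To a smooth function $\psi$ on $f^{-1}(V\setminus S)$ we attach
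\[
\tau=\omega_X+C_0L\omega_0+dd^c\psi,\qquad
b=b_0+\sum_{j=0}^k\int_{X_y}\psi\,\omega_X^j\wedge\tau^{k-j},\qquad
b'=b-\int_{X_y}\psi\,\tau^k ,
\]
where $C_0$ is a large fixed constant. Fibre integration commutes with $dd^c$. Hence, up to forms bounded by $CL\omega_Y$,
\begin{equation}\label{ddcb}
dd^cb=f_*\tau^{k+1},\qquad dd^cb'=f_*(\omega_X\wedge\tau^k).
\end{equation}
We call $\psi$ a \emph{reference of size $L$} over $V$ if:
\begin{itemize}
\item[(R1)] $\tau\ge0$, and $\tau$ is K\"ahler on each smooth fibre;
\item[(R2)] $\tau|_{X_y}=\omega_{SF,y}$ and $D(y)^2\le CL$ for $y\in V\setminus E_0$;
\item[(R3)] $\psi$ and $b'$ are bounded above over compact subsets of $V$.
\end{itemize}

\begin{lem}[Global reference]\label{globalref}
There is a reference of size $L=|\log t|$ over $Y$, and a constant $\lambda$, with
\[
\psi=\lambda L\chi+O(L),\qquad b=b_0+(k+1)\lambda L\chi+O(L).
\]
\end{lem}

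\begin{proof}
Let $\psi'$ be a regularised maximum of $\rho^*+2C_1\sigma$ and $-4C_1N_0L$. By Lemma \ref{logbound}, $\psi'=O(L)$. It equals the first function off $E_0$, and the constant where $|\sigma|\ge5N_0L$. Elsewhere $D^2\le CL$. So \eqref{positivity} gives $\omega_X+dd^c\psi'+\lambda L(\omega_{WP}+\omega_0)\ge0$ for large $\lambda$. Take $\psi=\psi'+\lambda L\chi$.
\end{proof}

\begin{lem}[Local reference]\label{localref}
There is a constant $\lambda$, independent of $V$ and $L$, such that if $D^2\le L$ on $V\setminus S$, then $\psi=\rho+\lambda L\chi$ is a reference of size $L$ over $V$. It has $b=(k+1)\lambda L\chi$.
\end{lem}

\begin{proof}
The formula for $b$ is \eqref{rho}, and (R2) is clear. By \eqref{positivity}, (R1) holds for large $\lambda$. Fix such a $\lambda$, and let $w$ be either $\psi$ or $f^*b'$. Increasing $\lambda$ adds a positive multiple of $L\chi$ to $w$. So it suffices to show that $w+C\chi$ is locally bounded above on $f^{-1}(V)$, with $C$ independent of $V$ and $L$.

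Off $f^{-1}(S)$ we have
\begin{equation}\label{wbound}
dd^cw\ge-CL\omega_X,\qquad w\le\osc_{X_y}\rho-b_0+CL .
\end{equation}
Put $w_0=f^*(C_1\sigma+b_0)$. Then $w+w_0$ is bounded above and extends as a quasi-psh function. A closed positive $(1,1)$-current charges an analytic set only along its divisorial components. Hence on $f^{-1}(V)$,
\[
dd^cw\ge-CL\omega_X+\sum_Gc_G[G],\qquad c_G\ge-C ,
\]
where $G$ runs over the divisorial components of $f^{-1}(S\cap V)$. These lie in finitely many divisors of $X$. So a fixed multiple of $\chi$ corrects every $G$ along which $f^*\chi$ has positive generic Lelong number. It remains to prove $c_G\ge0$ when this number is zero.

By Siu's theorem, there is a small holomorphic curve transverse to $G$ at a general point which computes the generic Lelong numbers of $w+w_0$, $w_0$ and $f^*\chi$. It is enough to bound $w$ from above on this curve. Its projection is a disc $\iota$ in $V$, with $\kappa=0$. Since $D$ is bounded, Lemma \ref{disc} gives $\beta=0$, so $\chi$ is bounded along $\iota$. By \eqref{fibrevol}, Yau's $C^0$ estimate with background $\omega_{SF,y}$ bounds $\osc_{X_y}\rho$ along $\iota$, as in \cite{Li1}.

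Moreover $\chi$ has zero Lelong number at $y=\iota(0)$. So $e^{-\chi}$ lies in every $L^p$ near $y$, and
\begin{equation}\label{tube}
\mu\big(f^{-1}B_{\omega_Y}(y,\delta)\big)=O(\delta^{2m-1}).
\end{equation}
A component of $X_y$ of dimension greater than $k$ would contribute at least $c\delta^{2m-2}$. Hence $\dim X_y=k$, and $b_0$ is bounded near $y$. Now \eqref{wbound} gives the required bound.
\end{proof}

\section{The metric on the base}

We work with a smoothing of the generalised K\"ahler-Einstein metric. Choose smooth $\chi_j\downarrow\chi$ with $dd^c\chi_j\ge-C\omega_Y$, and solve
\[
\theta=\omega_Y+dd^c\varphi,\qquad\theta^m=c_je^{-\chi_j}\omega_Y^m,\qquad\sup\varphi=0 .
\]
Here $c_j\to1$, and the densities are bounded in $L^p$. So $|\varphi|\le C$ by Ko\l odziej's theorem. As $\Ric(\theta)\ge-C\omega_Y$, the Chern-Lu inequality gives $\theta\ge c\,\omega_Y$. Thus $\Ric(\theta)\ge-C\theta$. By \cite[Corollary 4.2]{Li1},
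\begin{equation}\label{holder}
d_\theta\le C\,d_{\omega_Y}^{\,c}.
\end{equation}
So $(Y,\theta)$ has bounded diameter and is non-collapsed. Balls of bounded radius $r$ have volume comparable to $r^{2m}$, and the Nash inequality holds:
\begin{equation}\label{nash}
\|v\|_{L^2}^{2+2/m}\le C\|v\|_{W^{1,2}}^2\|v\|_{L^1}^{2/m}.
\end{equation}
All these constants are independent of $j$. Given $t$, we fix $j$ so large that, for some set $E\supset E_0$,
\begin{equation}\label{exceptional}
\nu(E)\le2t^{3n},\qquad|\theta^m/\nu-1|\le t\ \text{ off }E,\qquad\theta^m\le2\nu,\qquad\|\chi_j-\chi\|_{L^1(\nu)}\le t^{3n}.
\end{equation}
From now on, balls and averages on $Y$ refer to $\theta$, and those on $X$ refer to $\omega$. Balls of radius at least $ct^{1/2}$ have $\mu$-measure (on $Y$, $\theta^m$-measure) at least $ct^n$, so $E$ is negligible in them. By \eqref{expint} and Jensen's inequality,
\begin{equation}\label{logmean}
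\fint(|\chi|+|\sigma|+|b_0|)\le C|\log t|\qquad\text{on all such balls in $X$ or $Y$.}
\end{equation}

\begin{thm}[{Liu and Sz\'ekelyhidi \cite[Propositions 1.1 and 3.1]{LS}}]\label{LS}
Given $m$ and $v>0$, there are $C,\epsilon>0$ as follows. Let $M$ be a compact K\"ahler $m$-fold whose K\"ahler form is the curvature of a Hermitian line bundle $\mathcal A$, and suppose $\Vol B(p,1)>v$.
\begin{itemize}
\item[(a)] If $\Ric>-1$, the integral of the scalar curvature over $B(p,1)$ is at most $C$.
\item[(b)] Suppose that $\Ric>-\epsilon$, and that $B(p,\epsilon^{-1})$ is $\epsilon$-close in Gromov-Hausdorff distance to the corresponding ball about the vertex of a metric cone. Then for some $q\le C$ there is $s\in H^0(M,\mathcal A^q)$ with $\big||s|-e^{-q\,d(p,\cdot)^2/2}\big|<\frac1{10}$ on $M$.
\end{itemize}
\end{thm}

\begin{lem}\label{bmo}
On every ball in $Y$ of radius at least $t^{1/2}$, the mean oscillation of $\chi$ is at most $C$. Hence, for both references above, that of $b$ is at most $CL$.
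\end{lem}

\begin{proof}
The function $\Delta_\theta\chi_j$ differs from the scalar curvature by a bounded term. Part (a), applied to multiples of $\theta$, gives $\fint_{B_r}|\Delta_\theta\chi_j|\le Cr^{-2}$ on all balls. The Li-Yau estimates give $|\nabla G(y,y')|\le Cd_\theta(y,y')^{1-2m}$ for the Green's function. Summing over dyadic annuli, we get $\fint_{B_r}|\nabla\chi_j|\le C/r$. Now use the Poincar\'e inequality and \eqref{exceptional}. The term $b_0$ in Lemma \ref{globalref} is covered by \eqref{logmean}.
\end{proof}

The next argument is a quantitative form of the separation of points in \cite{Sz}.

\begin{lem}\label{separation}
Put $K=2^{2n+1}$. If $0<R=d_\theta(y',y'')\le c$, there is a holomorphic function $h$ on $B(y',KR)$ with $h(y')=0$, $h(y'')=1$ and $|\nabla h|\le C/R$.
\end{lem}

\begin{proof}
A fixed multiple of $\theta$ is the curvature of a line bundle $\mathcal A$. By \cite{CC}, one among boundedly many consecutive small dyadic scales is almost conical at any given point $p$. So by part (b), every large integer $q$ has a multiple $q'\le Cq$ for which some section of $\mathcal A^{q'}$ has norm within $\frac1{10}$ of $e^{-c_0q'd_\theta(p,\cdot)^2}$. Here $c_0$ is fixed.

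First take $p=y'$, with $qR^2$ comparable to a small constant. This gives a section $s_1$ with $\frac12\le|s_1|\le2$ on $B(y',2KR)$. Label $\{y',y''\}=\{p,p'\}$ so that $|s_1(p)|\le|s_1(p')|$. Next take $q$ to be a large bounded multiple of the degree of $s_1$. This gives a section $s_2$, of degree $i\le C$ times that of $s_1$, with $|s_2(p)|>0.9$ and $|s_2(p')|<0.2$. The function $s_2/s_1^i$ is bounded on $B(y',2KR)$, and its values at $p$ and $p'$ differ by at least $c$. Normalise it and apply the Cheng-Yau gradient estimate.
\end{proof}

Under \eqref{volcond}, $\chi$ is bounded and $\theta\asymp\omega_Y$. So Lemma \ref{bmo} is then trivial, and linear functions in charts give Lemma \ref{separation}.

For $x\in X$ we now write $B_r=B_\omega(x,r)$ and $B'_r=B_\theta(f(x),r)$.

\begin{lem}\label{contain}
There are $r_*,C_2>0$ such that if $r\le r_*$ and $\fint_{B_{4r}}\Tr_\omega\theta\le n+1$, then $f(B_r)\subset B'_{C_2r}$.
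\end{lem}

\begin{proof}
By the segment inequality there is $y'\in f(B_{2r})$ such that $\varrho=d_\theta(f(\cdot),y')$ satisfies $\fint_{B_{2r}}\varrho\le Cr$. Let $p\in B_{2r}$ maximise $\varrho\cdot(2r-d_\omega(x,\cdot))^{2n}$. Put $R=\varrho(p)$ and $s=r-\frac12d_\omega(x,p)$. Then $\varrho\le2^{2n}R$ on $B_\omega(p,s)$. By \eqref{apriori} and \eqref{holder}, $R\le Cr_*^c$. So Lemma \ref{separation} applies with $y''=f(p)$ if $r_*$ is small. The function $|h\circ f|\le C\varrho/R$ is subharmonic on $B_\omega(p,s)$. By \eqref{meanvalue} and volume doubling,
\[
1\le C\fint_{B_\omega(p,s)}|h\circ f|\le C\Big(\frac rs\Big)^{2n}\frac rR .
\]
Thus $Rs^{2n}\le Cr^{2n+1}$, and the choice of $p$ gives $\varrho\le Cr$ on $B_r$.
\end{proof}

\section{Diameter estimates}\label{diameter}

\subsection{Two almost subharmonic functions}

Let $\psi$ be one of our two references, of size $L$ over $V$, and put $\ell^2=tL$. Define
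\[
u=t\psi+\varphi-\phi,\qquad
U=tb-\int_{X_y}u\,\tau^k=tb'+\int_{X_y}\phi\,\tau^k-\varphi .
\]
By \eqref{ddcb}, up to forms bounded by $C\ell^2\omega_Y$,
\[
dd^cu=\theta+t\tau-\omega,\qquad dd^cU=f_*(\omega\wedge\tau^k)-\theta .
\]
By (R3), $u$ and $U$ extend as quasi-psh functions to $f^{-1}(V)$ and $V$. So lower bounds for their Laplacians off the singular fibres hold across them, in the sense of distributions.

Call a vector horizontal if it is $\tau$-orthogonal to the fibre. Let $\eta\le\tau$ be the form which agrees with $\tau$ on the fibres and has the horizontal space as its kernel. Put
\[
\hat\omega=\theta+t\eta,\qquad\hat\mu=\tau^k\wedge\theta^m,\qquad P=\Tr_\omega\hat\omega-n,\qquad Q=\Tr_{\hat\omega}\omega-n .
\]
Off $E$ we have $\hat\mu=(1+O(t))\mu$ and $\hat\omega^n=(1+O(t))\omega^n$. By the AM-GM inequality, $P,Q\ge-Ct-n1_E$.

The vertical part of $\Tr_{\hat\omega}\omega$ has fibre mean $k$, for cohomological reasons. Its horizontal part has fibre mean $\Tr_\theta f_*(\omega\wedge\eta^k)\le\Tr_\theta f_*(\omega\wedge\tau^k)$. With $\mathfrak e=C\ell^2+n1_E$, we obtain
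\begin{equation}\label{laplace}
\Delta_\omega u\ge P_+-\mathfrak e,\qquad\Delta_\theta U\ge\int_{X_y}Q_+\,\tau^k-\mathfrak e .
\end{equation}
By \eqref{exceptional}, $\|\mathfrak e\|\le C\ell^2$ on balls of radius at least $ct^{1/2}$.

The two functions nearly cancel. On a fibre with $y\notin E$ we have $dd^cu=t\omega_{SF,y}-\omega$, so $\int|\Delta u|\,d\mu_y\le2kt$. By \eqref{green} and (R2),
\begin{equation}\label{cancel}
\int_{X_y}|u+U-tb|\,d\mu_y\le C\ell^2,\qquad y\in V\setminus E .
\end{equation}

\subsection{Passing to a smaller scale}

We consider radii $r\le r^*$ which are powers of $8$. Here $r^*$ is fixed so that $r^*/8$ exceeds the diameters of $X$ and $Y$. Call $r$ \emph{good} at $x$ if
\[
f(B_r)\subset B'_{\Lambda r},\qquad\mu(B_r)\ge\Lambda^{-1}r^{2m}.
\]
The constant $\Lambda$ will be fixed below. We take it so large that every $r\ge r_*$ is good. When $B'_{8\Lambda r}\Subset V$, put
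\[
M(r)=\sup_{B_r}u,\qquad M'(r)=\sup_{B'_{8\Lambda r}}U,\qquad
\mathcal E(r)=M(r)+M'(r)-t\fint_{B'_{8\Lambda r}}b .
\]

\begin{prop}\label{step}
There are constants $\Lambda,C,\epsilon>0$ and $0<\alpha<1$ as follows. Let $r\ge t^{1/2}$ be good, with $B'_{8\Lambda r}\Subset V$. Then
\begin{equation}\label{decay}
\mathcal E_+(r/8)\le8^{-\alpha}\mathcal E_+(r)+C\ell^2 .
\end{equation}
If $\mathcal E_+(r)+\ell^2\le\epsilon r^2$, then $r/8$ is good. If $V=Y$, then $\mathcal E_+(r^*)\le C\ell^2$.
\end{prop}

\begin{proof}
\emph{Step 1: decay.} In this step constants may depend on $\Lambda$. Put
\[
\delta=M(r)-M(r/8)+M'(r)-M'(r/8)\ge0 .
\]
By Lemma \ref{bmo},
\begin{equation}\label{drop}
\mathcal E(r/8)=\mathcal E(r)-\delta+O(\ell^2).
\end{equation}
Apply \eqref{harnack} to both inequalities in \eqref{laplace}:
\begin{equation}\label{L1}
\fint_{B_{3r/4}}(M(r)-u)+\fint_{B'_{6\Lambda r}}(M'(r)-U)\le C(\delta+\ell^2).
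\end{equation}
Since $r$ is good, the set $A=B_{r/8}\setminus f^{-1}(E)$ has $\mu(A)\ge cr^{2m}$ and maps into $B'_{\Lambda r}$. By \eqref{cancel} and Lemma \ref{bmo},
\[
\fint_A(u+U)=t\fint_{B'_{8\Lambda r}}b+O(\ell^2).
\]
Together with \eqref{L1}, this gives $\mathcal E(r)\le C(\delta+\ell^2)$, and \eqref{decay} follows from \eqref{drop}. For $r=r^*$ we have $\delta=0$, which gives the last claim.

On $A$ we also have $u+U\le M(r/8)+M'(r/8)$. So $\mathcal E(r/8)\ge-C\ell^2$, and therefore
\begin{equation}\label{delta}
\delta\le\mathcal E_+(r)+C\ell^2 .
\end{equation}

\emph{Step 2: trace bounds.} Assume $\mathcal E_+(r)+\ell^2\le\epsilon r^2$. Test \eqref{laplace} against cutoff functions, and use \eqref{L1} and \eqref{delta}. We get
\[
\fint_{B_{r/2}}P_+\le C\epsilon,\qquad\int_{f^{-1}(B'_{\Lambda r})}Q_+\,d\hat\mu\le C\epsilon r^{2m}.
\]
Put $s=r/8$ and $v=\hat\mu(B_s)$. For $\epsilon$ small depending on $\Lambda$, it follows that
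\begin{equation}\label{traces}
\fint_{B_{4s}}\Tr_\omega\theta\le n+1,\qquad\int_{B_s}\Tr_{\hat\omega}\omega\,d\hat\mu\le(n+1)v .
\end{equation}

\emph{Step 3: the next radius is good.} The bounds \eqref{traces} do not involve $\Lambda$, and neither do the constants in this step. We may assume $s<r_*$. Lemma \ref{contain} gives $f(B_s)\subset B'_{C_2s}$.

For the volume, put $\zeta=(1-d_\omega(x,\cdot)/s)_+$ and $\bar\zeta(y)=\int_{X_y}\zeta\,\tau^k$. Since $d\zeta\wedge d^c\zeta\le Cs^{-2}1_{B_s}\omega$, \eqref{traces} gives
\[
\int|d\zeta|^2_{\hat\omega}\,d\hat\mu\le Cs^{-2}v .
\]
The form $\tau$ is closed, and its contraction with a horizontal vector vanishes on the fibre. So $d\bar\zeta(\xi)=\int_{X_y}d\zeta(\tilde\xi)\,\tau^k$, where $\tilde\xi$ is the horizontal lift. Hence
\[
\int_Y|d\bar\zeta|^2_\theta\,\theta^m\le Cs^{-2}v,\qquad\int_Y\bar\zeta\,\theta^m\le v .
\]
As $S$ has real codimension at least two, $\bar\zeta\in W^{1,2}(Y)$. For $y\notin E$, the Poincar\'e inequality on the fibre reads
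\[
\int\zeta^2d\mu_y\le\bar\zeta(y)^2+C\ell^2\int|d\zeta|^2_{\hat\omega}\,d\mu_y .
\]
Integrate over $Y\setminus E$, and use volume doubling and \eqref{exceptional}. For small $\epsilon$ we get $\int_Y\bar\zeta^2\theta^m\ge(c-C\epsilon)v\ge cv/2$. Now \eqref{nash} gives $v^{1+1/m}\le Cs^{-2}v^{1+2/m}$. Thus $\mu(B_s)\ge v/2\ge s^{2m}/C_3$.

It remains to fix $\Lambda\ge\max(C_2,C_3)$ first, and $\epsilon$ afterwards.
\end{proof}

For later use, let $\bar\chi$ be the mean of $\chi$ on $B'_{8\Lambda r}$. At a good radius $r\ge t^{1/2}$, Lemma \ref{bmo}, \eqref{expint} and \eqref{exceptional} give
\begin{equation}\label{bmoX}
\fint_{B_r}|\chi-\bar\chi|\le C .
\end{equation}

\subsection{The proof of Theorem \ref{main}}

Fix $y\in Y$ and $x\in X_y$. First use the global reference, and mark the associated quantities with a subscript $g$. Apply Proposition \ref{step} repeatedly, starting at $r^*$. For a large constant $K$ we obtain:
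\begin{equation}\label{stageone}
\text{every } r\ge K(t|\log t|)^{1/2}\text{ is good, and }\mathcal E_g(r)\le Ct|\log t| .
\end{equation}

Put $N=2/\alpha$ and $L=\max(1,D_t(y)^2)$. Then $L\asymp D_t(y)^2$, because $D\ge c$ by Bishop's inequality. We claim that, after increasing $K$, every $r\ge K(tL)^{1/2}$ is good.

By \eqref{stageone} we may assume $L<|\log t|$. Then the local reference of size $L$ exists over $V=B_{\omega_Y}(y,t^{1/2}|\log t|^N)$. Since $\theta\ge c\,\omega_Y$, there is a radius $R\asymp t^{1/2}|\log t|^N$ with $B'_{8\Lambda R}\Subset V$. All radii down to $R/8$ are good by \eqref{stageone}.

For both references, $\psi$, $b$ and $b'$ are bounded in absolute value by $C|\log t|(|\chi|+|\sigma|+|b_0|)$. The two fibre means of $\phi$ are bounded, and they agree off $E$. So \eqref{logmean} gives
\[
\fint_{B_R}|u-u_g|+\fint_{B'_{8\Lambda R}}\big(|U-U_g|+t|b|+t|b_g|\big)\le Ct|\log t|^2 .
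\]
Apply \eqref{meanvalue} to $u-M_g(R)$ and to $U-M'_g(R)$. This yields $\mathcal E(R/8)\le Ct|\log t|^2$.

Now iterate Proposition \ref{step} with the local reference. As long as the radii remain good,
\[
\mathcal E_+(r)\le C(r/R)^\alpha t|\log t|^2+C\ell^2\le Ct\,(r/t^{1/2})^\alpha+C\ell^2 .
\]
If $K$ is large, this gives $\mathcal E_+(r)+\ell^2\le\epsilon r^2$ for all $r\ge K\ell$. So the iteration continues down to $K\ell$, and the claim follows.

At a good radius $r\ge K\ell$ we have
\[
\Lambda^{-1}r^{2m}\le\mu(B_r)\le\nu(B'_{\Lambda r})\le Cr^{2m}.
\]
The volume form of $t^{-1}\omega$ is comparable to $t^{-m}\mu$. With volume doubling, this proves the volume estimate.

Finally take such a radius $r\le8K\ell$. The balls of radius $r$ centred on $X_y$ all lie in $f^{-1}(B'_{\Lambda r})$, and each has measure at least $\Lambda^{-1}r^{2m}$. So at most $C$ of them are disjoint. Since $X_y$ is connected, its diameter in $(X,\omega)$ is at most $Cr$. \qed

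\section{Sharpness}\label{sharpness}

To prove Theorem \ref{dichotomy} we first show that an unbounded $D$ is detected by a single disc. For the relation between $D$ and the Weil-Petersson distance in one-parameter projective families, compare \cite{Ta}.

\begin{lem}\label{gap}
If $D$ is unbounded near $y_0$, then every neighbourhood $V$ of $y_0$ contains a disc with $\beta\ge1$.
\end{lem}

\begin{proof}
Let $\bar D(y)$ be the mean distance between two points of $(X_y,\omega_{SF,y})$. By volume comparison, $\bar D\asymp D$. Transport along $\omega_{SF}$-horizontal lifts preserves $\mu_y$, and changes the fibre metric at a rate at most $C|A_\xi|$. By the segment inequality, $|d\bar D(\xi)|\le CD\int|A_\xi|\,d\mu_y$. Integrating \eqref{schumacher} over the fibre, we deduce
\begin{equation}\label{lipschitz}
d\log\bar D\wedge d^c\log\bar D\le C\omega_{WP}.
\end{equation}

Suppose every disc in $V$ has $\beta=0$. Take a log resolution of $S$, and cover the preimage of $y_0$ by finitely many small polydiscs over $V$, in which $S$ becomes $\{s_1\cdots s_q=0\}$. After taking roots of the $s_i$, the local monodromies on $H^k(X_y,\mathbb R)$ are unipotent. By the nilpotent orbit theorem \cite{Sch,CKS}, a generator of the extended line bundle $H^{k,0}$ has squared Hodge norm
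\[
F=\sum_Ih_I(s)\prod_i(\log|s_i|)^{I_i}.
\]
The sum is finite and the $h_I$ are real analytic. By the norm estimates in the same references, $F^{-1}$ grows at most like a power of the logarithms. Since $dd^c(-\log F)=\omega_{WP}\ge0$, the function $-\log F$ extends as a psh function. So $F\ge c$ on smaller polydiscs. Also $e^{-\chi}\asymp|g|^2F$, with $g$ holomorphic off the boundary.

Suppose some $h_I$ with $I_i>0$ does not vanish identically on $\{s_i=0\}$. The functions $\log|s_j|$ are algebraically independent over real analytic germs. So along a general disc transverse to $\{s_i=0\}$ we have $F\asymp|\log|z||^{\beta'}$ with $\beta'\ge1$. Then $|g|^2\asymp|z|^{2\kappa}|\log|z||^{-\beta'}$, which is impossible for a holomorphic function on a punctured disc.

Hence $|h_I|\le C|s_i|$ whenever $I_i>0$. So $\nabla F$ lies in every $L^p$, and $\omega_{WP}$ has a H\"older continuous potential. We conclude with the Morrey argument of \cite[Theorem 4.1]{Li1}. On Euclidean balls, \eqref{lipschitz} gives $\int_{B_r}|\nabla\log\bar D|^2\le Cr^{2m-2+c}$, so $\log\bar D$ is bounded. Thus $D$ is bounded near $y_0$, a contradiction.
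\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
Both upper bounds follow from Theorem \ref{main}. The lower bound in the first case follows from Theorem \ref{review}, applied near one smooth fibre.

In the second case take the disc $\iota$ of Lemma \ref{gap}. Put $z=t^a$ with $a>0$ small and fixed, and let $v=v_1-v_2$ be as in Lemma \ref{disc}. Near $X_{\iota(z)}$ we have $|\Lambda^mdf|\ge|z|^C$. Let $d_{\omega_Y}(y,\iota(z))\le t^{1/3}$. If $a$ is small enough, transport along $\omega_X$-orthogonal lifts identifies $X_y$ with $X_{\iota(z)}$, changing $v$ by $O(1)$ and $\mu_y$ by a bounded factor. So each such fibre contains two sets of $\mu_y$-measure at least $c_1>0$, on which the values of $v$ are separated by $c|\log t|$.

Take $x\in X_{\iota(z)}$, and let $r\asymp(t|\log t|)^{1/2}$ be the smallest radius in \eqref{stageone}. The functions
\[
w_i=tv_i+\varphi-\phi=tv_i+u_g-t\psi_g
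\]
satisfy $\Delta_\omega w_i\ge-n$. By \eqref{L1}, \eqref{delta}, \eqref{bmoX} and Lemma \ref{globalref}, their mean oscillation on $B_{3r/4}$ is at most $Cr^2$. The $W^{1,1}$ estimate for subsolutions, which follows from the Caccioppoli and weak Harnack inequalities, gives $\fint_{B_{r/4}}|\nabla w_i|\le Cr$. Hence
\[
\fint_{B_{r/4}}|\nabla v|_\omega\le Cr/t .
\]

We may assume that all fibres over $V$ have $\omega$-diameter at most $r/32$, since otherwise we are done. Let $\Sigma\subset B_{r/16}$ be the union of the fibres meeting $B_{r/32}$. By \eqref{apriori}, these fibres lie over the $t^{1/3}$-ball about $\iota(z)$. Let $\mathcal M$ be the maximal function of $1_{B_{r/4}}|\nabla v|$. By the weak $(1,1)$ inequality, $\mathcal M\le C'r/t$ outside a proportion $c_1/2$ of $\Sigma$. By Fubini's theorem the same holds on some smooth fibre in $\Sigma$. On that fibre choose points $p,q$, one in each of the two sets, at which $\mathcal M\le C'r/t$. The pointwise Poincar\'e inequality gives
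\[
c|\log t|\le|v(p)-v(q)|\le C\,d_\omega(p,q)\big(\mathcal M(p)+\mathcal M(q)\big)\le C\,d_\omega(p,q)\,r/t .
\]
Therefore $d_\omega(p,q)\ge c\,(t|\log t|)^{1/2}$.
\end{proof}

\section{The uniform lower bound on the metric}\label{lowerbound}

The volume condition \eqref{volcond} says that $\chi$ is bounded. It implies \eqref{newcond} by \eqref{fibrevol}, and equidimensionality by the argument at \eqref{tube}. So Theorem \ref{lower} contains \cite[Theorem 1.2]{Li1}. The next lemma extends a diameter bound of Rong and Zhang \cite{RZ}.

\begin{lem}\label{Dbounded}
Condition \eqref{newcond} implies that $D$ is bounded.
\end{lem}

\begin{proof}
The fibres are minimal in $(X,\omega_X)$, so by Michael and Simon \cite{MS} they satisfy a uniform Sobolev inequality for $\omega_X$. Let $\varrho$ be the $\omega_{SF,y}$-distance from a point $p$. Then $\int|d\varrho|^2_{\omega_X}\omega_X^k\le C$, by cohomology. The functions $\zeta_i=(1-|\varrho-i|)_+$, for integers $i\ge0$, sum to one. Let $a_i$ be the $\omega_X^k$-measure of $\{\zeta_i>0\}$. The H\"older and Sobolev inequalities give $\|\zeta_i\|_{L^2}^2\le Ca_i^{c}\|\zeta_i\|^2_{W^{1,2}}$. Summing over $i$ shows $\max a_i\ge c$. By \eqref{newcond}, some annulus of width $2$ about $p$ has $\mu_y$-measure at least $c$.

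On the other hand, volume comparison from a point at distance $D/2$ from $p$ gives $\mu_y(B(p,s))\le Cs/D$. Volume comparison from $p$ then bounds the measure of every such annulus by $C/D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
If $\tilde\omega_t\ge c\,\omega_t$, Theorem \ref{review} gives $\omega_{SF,y}\ge c\,\omega_X|_{X_y}$, and hence \eqref{newcond}.

Conversely, assume \eqref{newcond}. Then $D$ is bounded, and Yau's $C^0$ estimate bounds $\osc_{X_y}\rho$. By equidimensionality $b_0$ is bounded, so $\rho$ is bounded. The local reference exists over all of $Y$ with $L=O(1)$. For a constant $\lambda'$ it satisfies
\[
\psi=\lambda'\chi+O(1),\qquad b=(k+1)\lambda'\chi,\qquad b'=k\lambda'\chi+O(1).
\]
Fix $x$ in a smooth fibre. Iterating Proposition \ref{step} from $r^*$ gives a good radius $r\asymp t^{1/2}$ with $\mathcal E(r)\le Ct$.

Put $\underline\phi=\int_{X_y}\phi\,\omega_X^k+tb_0$. This is a bounded function with
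\[
dd^c\underline\phi=f_*(\omega\wedge\omega_X^k)-\omega_Y-t\gamma\ge-C\omega_Y .
\]
By \eqref{green} applied to $\phi-t\rho$, and by \eqref{newcond}, the quantities $\sup_{X_y}\phi$, $\int\phi\,d\mu_y$ and $\underline\phi(y)$ agree up to $Ct$. Hence
\[
\varphi-\phi\le M(r)-t\lambda'\chi+Ct\ \text{ on }B_r,\qquad
\underline\phi-\varphi\le M'(r)-tk\lambda'\chi+Ct\ \text{ on }B'_{8\Lambda r}.
\]
The left hand sides have Laplacian at least $-C$, for $\omega$ and $\theta$ respectively. By \eqref{meanvalue}, \eqref{bmoX} and Lemma \ref{bmo}, both inequalities hold at the centres with $\chi$ replaced by $\bar\chi$. Adding them gives
\[
\underline\phi(f(x))-\phi(x)\le\mathcal E(r)+Ct\le Ct .
\]
Thus $|\phi-\underline\phi|\le Ct$ on all smooth fibres.

The rest is the Chern-Lu argument of \cite{To2,Li1}. For large $A$ and $0<\varepsilon<1$, the function
\[
Z=\log(t\Tr_\omega\omega_X)+\frac At(\underline\phi-\phi)+\varepsilon\sigma
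\]
satisfies $\Delta_\omega Z\ge\Tr_\omega\omega_X-C/t$ over $Y\setminus S$, and it attains its maximum there. So $Z\le C$. Letting $\varepsilon\to0$ gives $t\Tr_\omega\omega_X\le C$. With \eqref{apriori}, this proves $\tilde\omega_t\ge c\,\omega_t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJ} S. Boucksom, M. Jonsson, \emph{Tropical and non-Archimedean limits of degenerating families of volume forms}, J. \'Ec. polytech. Math. 4 (2017).

\bibitem{BCS} M. Braun, Y.-J. Choi, G. Schumacher, \emph{K\"ahler forms for families of Calabi-Yau manifolds}, arXiv:1702.07886.

\bibitem{CKS} E. Cattani, A. Kaplan, W. Schmid, \emph{Degeneration of Hodge structures}, Ann. of Math. 123 (1986).

\bibitem{CC} J. Cheeger, T. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996).

\bibitem{GW} M. Gross, P. M. H. Wilson, \emph{Large complex structure limits of K3 surfaces}, J. Differential Geom. 55 (2000).

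\bibitem{GT} V. Guedj, T. D. T\^o, \emph{K\"ahler families of Green's functions}, arXiv:2405.17232.

\bibitem{GPSS} B. Guo, D. H. Phong, J. Song, J. Sturm, \emph{Diameter estimates in K\"ahler geometry}, arXiv:2209.09428.

\bibitem{Li1} Y. Li, \emph{On collapsing Calabi-Yau fibrations}, arXiv:1706.10250.

\bibitem{Li2} Y. Li, \emph{Collapsing Calabi-Yau fibrations and uniform diameter bounds}, arXiv:2101.09787.

\bibitem{Li3} Y. Li, \emph{Uniform Skoda integrability and Calabi-Yau degeneration}, arXiv:2006.16961.

\bibitem{LT} Y. Li, V. Tosatti, \emph{Diameter bounds for degenerating Calabi-Yau metrics}, J. Differential Geom. 127 (2024).

\bibitem{LS} G. Liu, G. Sz\'ekelyhidi, \emph{Gromov-Hausdorff limits of K\"ahler manifolds with Ricci curvature bounded below}, Geom. Funct. Anal. 32 (2022). Numbering as in arXiv:1804.08567.

\bibitem{MS} J. H. Michael, L. M. Simon, \emph{Sobolev and mean-value inequalities on generalized submanifolds of $\mathbb R^n$}, Comm. Pure Appl. Math. 26 (1973).

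\bibitem{RZ} X. Rong, Y. Zhang, \emph{Continuity of extremal transitions and flops for Calabi-Yau manifolds}, J. Differential Geom. 89 (2011).

\bibitem{SC} L. Saloff-Coste, \emph{Aspects of Sobolev-type inequalities}, Cambridge University Press, 2002.

\bibitem{Sch} W. Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. 22 (1973).

\bibitem{ST} J. Song, G. Tian, \emph{Canonical measures and K\"ahler-Ricci flow}, J. Amer. Math. Soc. 25 (2012).

\bibitem{STZ} J. Song, G. Tian, Z. Zhang, \emph{Collapsing behavior of Ricci-flat K\"ahler metrics and long time solutions of the K\"ahler-Ricci flow}, preprint, 2019.

\bibitem{Sz} G. Sz\'ekelyhidi, \emph{Gromov-Hausdorff limits of collapsing Calabi-Yau fibrations}, arXiv:2505.14939.

\bibitem{Ta} S. Takayama, \emph{On moderate degenerations of polarized Ricci-flat K\"ahler manifolds}, J. Math. Sci. Univ. Tokyo 22 (2015).

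\bibitem{To1} V. Tosatti, \emph{Limiting behavior of Calabi-Yau metrics when the K\"ahler class degenerates}, J. Eur. Math. Soc. 11 (2009).

\bibitem{To2} V. Tosatti, \emph{Adiabatic limits of Ricci-flat K\"ahler metrics}, J. Differential Geom. 84 (2010).

\bibitem{TWY} V. Tosatti, B. Weinkove, X. Yang, \emph{The K\"ahler-Ricci flow, Ricci-flat metrics and collapsing limits}, Amer. J. Math. 140 (2018).

\bibitem{TZ} V. Tosatti, Y. Zhang, \emph{Infinite-time singularities of the K\"ahler-Ricci flow}, Geom. Topol. 19 (2015).

\bibitem{Va} J. Varouchas, \emph{K\"ahler spaces and proper open morphisms}, Math. Ann. 283 (1989).

\end{thebibliography}

\end{document}
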